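# Sharp pointwise bounds for critical Riesz potentials and fractional Laplacians on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sharp Adams inequality of Fontana and Morpurgo on $\mathbb R^n$ follows from a pointwise inequality: under their norm condition a critical Riesz potential lies, with the exact Adams constant, below a Wolff potential of energy at most one. The bound can be reversed, so it decides every monotone integral inequality on the unit ball of $W^{\alpha,n/\alpha}(\mathbb R^n)$, for every Borel measure. We deduce sharp capacitary Adams inequalities of every order, inequalities with exact growth for trace measures, and explicit necessary and sufficient conditions for a large class of nonlinearities.

## 1. Introduction and main results

Throughout the paper
$$0<\alpha<n,\qquad p=\frac n\alpha,\qquad q=\frac n{n-\alpha},\qquad I_\alpha f(x)=\int_{\mathbb R^n}|x-y|^{\alpha-n}f(y)\,dy .$$
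Adams [A] found the best constant, $|B_1|^{-1}$, for the exponential integrability of $|I_\alpha f|^q$ when $\|f\|_p\le1$ and $f$ lives on a fixed set of finite measure. Fontana and Morpurgo [FM2, Theorem 1 and Corollary 2] removed the restriction on the support. They proved that compactly supported functions with
$$\|f\|_p^p+\|I_\alpha f\|_p^p\le1\tag{1}$$
satisfy
$$\int_{\mathbb R^n}\exp_*\Big(\frac1{|B_1|}|I_\alpha f|^q\Big)dx\le C,\qquad \exp_*t=e^t-\sum_{j=0}^{\lceil p-2\rceil}\frac{t^j}{j!}.\tag{2}$$

Our aim is to replace (2) by a pointwise estimate. For a positive Radon measure $\mu$, the critical Wolff potential and its energy are
$$W_R\mu(x)=n\int_0^R\mu(B(x,r))^{q-1}\frac{dr}r,\qquad \mathcal W_R(\mu)=\int W_R\mu\,d\mu .$$
Let $\mathcal M_R=\{W_R\mu:\mathcal W_R(\mu)\le1\}$. The parameter $R$ is only a unit of length: $W\in\mathcal M_R$ if and only if $W(\Lambda\,\cdot)\in\mathcal M_{R/\Lambda}$. For a potential or a Sobolev function $u$, the value $|u(x)|$ always means the upper limit, as $r\to0$, of the mean of $|u|$ on $B(x,r)$.

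**Theorem 1.** *There is $R=R(\alpha,n)$ such that for every compactly supported $f$ satisfying (1) there is a measure $\mu$ with $\mathcal W_R(\mu)\le1$ and*
$$\frac1{|B_1|}|I_\alpha f(x)|^q\le W_R\mu(x)^q\qquad\text{for every }x\in\mathbb R^n.\tag{3}$$
*No choice of $R$ allows a constant larger than $|B_1|^{-1}$.*

With an unspecified factor on the right, a bound like (3) belongs to classical nonlinear potential theory [HM], [HW], [AH]. Such a factor destroys the sharp exponent. The content of Theorem 1 is that none is needed.

The estimate can also be reversed. As in [FM2], let $P$ be $(-\Delta)^{\alpha/2}$, or $\nabla(-\Delta)^{(\alpha-1)/2}$ with $\alpha$ odd, or a homogeneous elliptic operator of even order $\alpha$ with real constant coefficients. Then $u=K_P*Pu$ for $u\in C_c^\infty$, where $K_P$ is smooth off the origin and homogeneous of degree $\alpha-n$. In the scalar cases $K_P$ is the fundamental solution, and in the vector case it is a multiple of $x|x|^{\alpha-n-1}$. Put
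$$\gamma=\gamma(P)=\frac n{\int_{S^{n-1}}|K_P|^q},\qquad \|u\|_P^p=\|u\|_p^p+\|Pu\|_p^p .$$
Let $\mathcal B$ be the unit ball of this norm in the Bessel potential space $W^{\alpha,p}(\mathbb R^n)$. The number $\gamma$ is the sharp exponential constant of [FM2, Theorem 3].

**Theorem 2.** *There are $R\ge1$ and $\rho_0\in(0,1]$, depending on $\alpha,n,P$, such that:*

*(a) for every $u\in\mathcal B$ there is $W\in\mathcal M_R$ with $\gamma^{1/q}|u|\le W$ everywhere;*

*(b) for every $W\in\mathcal M_{\rho_0}$ there is $u\in\mathcal B$ with $W\le\gamma^{1/q}u$ a.e.*

*The constant $\gamma$ cannot be increased in (a) or decreased in (b). Moreover:*

*(c) for all $\rho,\rho'>0$ there is $N=N(\alpha,n,\rho/\rho')$ such that every element of $\mathcal M_\rho$ lies everywhere below the maximum of $N$ elements of $\mathcal M_{\rho'}$.*

The next statement has no growth or regularity hypothesis on the integrand or on the measure.

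**Corollary 3.** *There is $N=N(\alpha,n,P)$ such that, for every positive Borel measure $\nu$ and every Borel function $F:\mathbb R^n\times[0,\infty]\to[0,\infty]$ nondecreasing in the second variable,*
$$\frac1N\sup_{W\in\mathcal M_1}\int F(x,W)\,d\nu\le\sup_{u\in\mathcal B}\int F(x,\gamma^{1/q}|u|)\,d\nu\le N\sup_{W\in\mathcal M_1}\int F(x,W)\,d\nu .$$

Thus all the operators $P$ of a given order satisfy exactly the same inequalities of this kind, once $u$ is multiplied by $\gamma(P)^{1/q}$.

To obtain explicit estimates, define
$$\operatorname{cap}E=\inf\{\|u\|_P^p:\ u\ge1\text{ a.e. on a neighbourhood of }E\},$$
$$L(E)=\gamma\,(\operatorname{cap}E)^{1-q},\qquad L_u(\tau)=L(\{\gamma|u|^q>\tau\}).$$
A *profile* is a nondecreasing, locally absolutely continuous function $w$ on $[0,\infty)$ with $w(0)=0$ and $\int_0^\infty (w')^p\le1$.

**Theorem 4.** *There is $C=C(\alpha,n,P)$ with the following properties.*

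*(a) For every $u\in\mathcal B$ there is a profile $w$ such that*
$$\operatorname{cap}\{|u|>w(s+C)\}\le s^{1-p},\qquad s>0 .$$
*Conversely, for every profile $w$ there is $u\in\mathcal B$ with $\operatorname{cap}\{|u|\ge w(s)\}\ge(s+C)^{1-p}$ for all $s>0$.*

*(b) For every $u\in\mathcal B$ and $\sigma>0$,*
$$\int_0^\infty e^{\sigma(\tau-L_u(\tau))}d\tau\le C\sigma^{-1}e^{C\sigma}.\tag{4}$$

*(c) If only $\|u\|_p\le1$ and $\|Pu\|_p\le1$, then for every $\sigma>0$*
$$\int_1^\infty\tau^{-\sigma}e^{\sigma(\tau-L_u(\tau))}d\tau\le C_\sigma .\tag{5}$$

For $P=\nabla$, the inequality corresponding to (2) is due to Ruf [R] and Li and Ruf [LR]. The strongest form of (2) known to us is Qin's inequality with exact growth [Q], which followed the results of [IMN] and [MS] for integer orders. Morpurgo and Qin [MQ] extended it to metric measure spaces and to other Lebesgue norms of the potential.

Those results estimate the measure of the level sets. We shall see that $|E|\le Ce^{-L(E)}$ when $L(E)\ge1$. So (4) and (5), with $\sigma=1$, strengthen the inequalities of [FM2] and [Q] for $P$ by putting $e^{-L(E)}$ in place of $|E|$. The former quantity is positive even on many sets of Hausdorff dimension zero.

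For $\|\nabla u\|_p$ and the relative $p$-capacity, the first half of Theorem 4(a) is Maz'ya's capacitary rearrangement, and it holds with $C=0$; see [M1] and the proof of [M2, Theorem 2]. His argument uses the coarea formula and truncation, which are not available for general $P$. We carry it out on a tree.

Sharp trace inequalities for measures with $\nu(B(x,r))\le Cr^{\sigma n}$ were proved in [Ci], [FM1] and [FM2, Theorem 18]. In Section 8 we characterize the admissible measures for a much larger class of nonlinearities. For example, let $\Psi(\tau)$ behave like $\tau^{p-1}$ near $0$ and like $\tau^a\exp(\beta\tau^b)$ near infinity, where $a\in\mathbb R$, $\beta>0$ and $0<b\le1$. Then $\int\Psi(\gamma|u|^q)\,d\nu$ is bounded on $\mathcal B$ if and only if
$$\nu(B(x,r))\le C\Big(\log\frac1r\Big)^{-a}\exp\Big[-\beta\Big(n\log\frac1r\Big)^b\Big],\qquad x\in\mathbb R^n,\ r\le\tfrac12 .$$

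The rest of the paper is arranged as follows.

- *Section 2.* Theorem 5, the extension of Theorem 1 to Riesz-like kernels.
- *Section 3.* A sharp form of Wolff's inequality, and a majorization lemma.
- *Sections 4–6.* Proofs of the inequalities in Theorems 5 and 2, and of Corollary 3.
- *Section 7.* Proof of Theorem 4.
- *Section 8.* General Borel measures (Theorem 11 and Corollary 12).
- *Section 9.* Sharpness.

## 2. Pointwise Adams inequalities for Riesz-like potentials

Write $d=n-\alpha$, so that $dq=n$, $p(q-1)=q$ and $(p-1)(q-1)=1$. In the terminology of [FM2], an *$n$-regular Riesz-like kernel* is a scalar or vector function $K\in C^n(\mathbb R^n\setminus0)$ such that
$$K(x)=g(x/|x|)|x|^{-d}+O(|x|^{\delta-d})\quad(x\to0),\qquad |D^jK(x)|\le C|x|^{-d-j}\quad(0\le j\le n),$$
with $\delta>0$ and $g\not\equiv0$. Let $Tf=K*f$, with the dot product in the vector case, and let $A_g=\frac1n\int_{S^{n-1}}|g|^q$.

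**Theorem 5.** *For such a kernel there is $R=R(\alpha,n,K)$ with the following property. For every compactly supported $f$ with $\|f\|_p^p+\|Tf\|_p^p\le1$ there is $W\in\mathcal M_R$ such that $A_g^{-1}|Tf|^q\le W^q$ everywhere. No choice of $R$ allows a constant larger than $A_g^{-1}$.*

Theorem 1 is the case $K=|x|^{-d}$. No condition is imposed on the sign of $K$. We do use $n$-regularity, which in [FM2, Theorem 5] is needed only for sharpness.

## 3. Proof of Theorem 5: overview and preliminary lemmas

We first prove Wolff's inequality with the exact leading constant and an additive error. Enlarging $R$ absorbs the error and yields a dual form of the theorem. A fixed point argument then produces $\mu$.

Let $\mathcal E_\mu(r)=\int\mu(B(x,r))^{q-1}d\mu(x)$. This function is nondecreasing, and $\mathcal W_R(\mu)=n\int_0^R\mathcal E_\mu(r)\,dr/r$. With $Q$ ranging over the unit lattice cubes, put
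$$[\mu]=\Big(\sum_Q\mu(Q)^q\Big)^{1/q},\qquad\|F\|_{s,t}=\Big(\sum_Q\|F\|_{L^s(Q)}^t\Big)^{1/t}.$$
Covering balls by cubes, and splitting cubes into pieces of diameter less than $r$, gives $c_r[\mu]^q\le\mathcal E_\mu(r)\le C_r[\mu]^q$. In particular
$$\mathcal W_R(\mu)\ge\mathcal W_1(\mu)+c\,[\mu]^q\log R,\qquad R\ge1.\tag{6}$$

Fix a smooth radial function $\chi$ supported in $B_1$, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $\omega(x)=(1+|x|)^{-n-\min(\alpha,d)}$. A scalar or vector kernel $k$ supported in $B_1$ will be called *normalized* if
$$|k(x)|\le C|x|^{-d},\qquad|k(x-z)-k(x)|\le C|z||x|^{-d-1}\quad(|z|\le|x|/2),$$
$$\Big|\int_{|x|>r}|k|^q-n\log\frac1r\Big|\le C\quad(0<r\le1).$$
Minkowski's inequality, and Young's inequality for sequences, give for $1\le s<p$
$$\|k*\mu\|_{1,q}+\|\omega*\mu\|_{\infty,q}\le C[\mu],\qquad\big\||k*\mu|^{q-1}\big\|_{s,p}\le C_s[\mu]^{q-1},\qquad\|\omega*F\|_{\infty,p}\le C\|F\|_{1,p}.\tag{7}$$
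By Hölder's inequality, for $1<s<\infty$,
$$\|F_1+F_2\|_s^s\le\|F_1\|_s^s+C\big\||F_1|^{s-1}\big\|_{1,s'}\|F_2\|_{\infty,s}+C\|F_2\|_{\infty,s}^s.\tag{8}$$

**Lemma 6.** *Let $k$ be normalized, and put $J(a)=|a|^{q-2}a$, $f=J(k*\mu)$ and $V\mu(x)=\int k(y-x)\cdot f(y)\,dy$. Define*
$$f_x(y)=\mu(B(x,2^{1-j}))^{q-1}J(k(y-x))\quad\text{for }2^{-j-1}\le|y-x|<2^{-j},\ j\ge0,$$
*and $f_x=0$ elsewhere. Then for every $x$*
$$\int|k(y-x)|\,|f(y)-f_x(y)|\,dy\le C\mu(B(x,2))^{q-1},\tag{9}$$
$$W_1\mu(x)-C\mu(B(x,2))^{q-1}\le V\mu(x)\le W_1\mu(x)+C\mu(B(x,2))^{q-1}.\tag{10}$$
*Consequently*
$$\|k*\mu\|_q^q\le\mathcal W_1(\mu)+C[\mu]^q.\tag{11}$$

**Proof.** Take $x=0$. Only the restriction of $\mu$ to $B_2$ matters, so by homogeneity we may assume that $\mu$ is a probability measure on $B_2$. Put $\theta=q-1$, $\eta=\min(1,d)$ and
$$m_j=\mu(B_{2^{1-j}}),\qquad\delta_j=m_j-m_{j+1},\qquad\varepsilon_j=\sum_{i\ge0}2^{-\eta|i-j|}\delta_i .$$
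On $A_j=\{2^{-j-1}\le|y|<2^{-j}\}$ let
$$X_j(y)=2^{-jd}|k*\mu(y)-m_jk(y)|=2^{-jd}\Big|\int\big(k(y-z)-k(y)\mathbf 1_{\{|z|<2^{1-j}\}}\big)d\mu(z)\Big|.$$
Let $s=\max(1,\theta)$, so that $sd<n$. If $2^{-i}\le|z|<2^{1-i}$, the $L^s$ mean of the integrand over $y\in A_j$ is at most $C2^{jd}2^{-\eta|i-j|}$. This follows from the size bound when $i\le j+2$, and from the Lipschitz bound when $i\ge j+3$. Hence the $L^s$ mean of $X_j$ on $A_j$ is at most $C\varepsilon_j$.

We have $|J(a)-J(b)|\le C|a-b|(|b|+|a-b|)^{\theta-1}$. So on $A_j$ the function $2^{-jn}|k||f-f_0|$ is bounded by $C(m_j^{\theta-1}X_j+X_j^\theta)$ if $\theta\ge1$, and by $C\min(m_j^{\theta-1}X_j,X_j^\theta)$ if $\theta<1$. In both cases
$$\int_{A_j}|k||f-f_0|\le C\varepsilon_j(m_j+\varepsilon_j)^{\theta-1}.$$
If $\theta\ge1$, the sum over $j$ is at most $C\sum\varepsilon_j\le C$. If $\theta<1$, use $m_j+\varepsilon_j\ge2^{-\eta|i-j|}m_i$, which holds for all $i,j$. It bounds the sum by
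$$C\sum_{i,j}2^{-\eta\theta|i-j|}\delta_im_i^{\theta-1}\le C\int_0^1t^{\theta-1}dt .$$
This proves (9).

Next, $\int k\cdot f_0=\sum_jm_j^\theta\int_{A_j}|k|^q$. The numbers $\int_{A_j}|k|^q-n\log2$ have bounded partial sums, and $m_j^\theta$ is monotone. Summation by parts and comparison with the integral give
$$\int k\cdot f_0=n\log2\sum_jm_j^\theta+O(1)=W_1\mu(0)+O(1),$$
where the value $+\infty$ is allowed. This proves (10). For (11), apply (10) to the normalized kernel $|k|$ and integrate with respect to $\mu$. ///

A *test measure* is a positive measure with bounded, compactly supported density.

**Lemma 7.** *Let $\psi\ge0$ satisfy $\int\psi\,d\lambda\le\mathcal W_R(\lambda)^{1/q}$ for all test measures $\lambda$. Then there is $W\in\mathcal M_R$ with*
$$\limsup_{\rho\to0}\frac1{|B_\rho|}\int_{B(x,\rho)}\psi\le W(x)\qquad\text{for every }x .$$

**Proof.** Fubini's theorem, with Jensen's inequality if $q<2$, gives for $r\le\rho$
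$$\frac1{|B_\rho|}\int_{B(x,\rho)}\mu(B(y,r))^{q-1}dy\le(r/\rho)^{n\min(1,q-1)}\mu(B(x,2\rho))^{q-1}.\tag{12}$$

Fix $j$, and let $Q_1,\dots,Q_N$ be the dyadic cubes of side $2^{-j}$ in $[-j,j)^n$. For $m\in[0,\infty)^N$ put
$$\lambda_m=\sum_i m_i\mathbf 1_{Q_i}dx,\qquad G_i(m)=\int_{Q_i}(\psi-W_R\lambda_m)\,dx .$$
The $G_i$ are continuous, and there is $A>0$ such that $G_i(m)<0$ whenever $m_i\ge A$. By Brouwer's theorem, the map $m\mapsto\big(\min\{A,(m_i+G_i(m))_+\}\big)_i$ has a fixed point in $[0,A]^N$. At this point $m_i<A$, and therefore $G_i\le0$ and $m_iG_i=0$ for all $i$. The corresponding measure $\mu_j$ satisfies
$$\mathcal W_R(\mu_j)=\int\psi\,d\mu_j\le\mathcal W_R(\mu_j)^{1/q},$$
so $\mathcal W_R(\mu_j)\le1$.

Thus $[\mu_j]$ is bounded, and a subsequence converges vaguely to a measure $\mu$. The functional $\mathcal E_\mu(r)$ is the supremum of the vaguely continuous functionals $\int\zeta_1(\zeta_2*\mu)^{q-1}d\mu$, where $\zeta_i\in C_c$, $0\le\zeta_1\le1$ and $0\le\zeta_2\le\mathbf 1_{B_r}$. Fatou's lemma gives $\mathcal W_R(\mu)\le1$.

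For each dyadic cube $Q$ and all large $j$, we have $\int_Q\psi\le\int_QW_R\mu_j$. Also $\limsup_j\mu_j(B(x,r))\le\mu(\overline{B(x,r)})$, and (12) controls small $r$ uniformly in $j$. It follows that $\int_Q\psi\le\int_QW_R\mu$. Hence $\psi\le W_R\mu$ a.e.

Finally, suppose $W_R\mu(x)<\infty$. By (12), the mean of $W_R\mu$ on $B(x,\rho)$ is at most
$$C\mu(B(x,2\rho))^{q-1}+n\int_\rho^R\mu(B(x,r+\rho))^{q-1}\frac{dr}r .$$
This tends to $W_R\mu(x)$ by dominated convergence, since $r+\rho\le2r$. ///

## 4. Proof of the inequalities in Theorem 5 and Theorem 2(a)

Choose $\varphi\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,n-1$. Then $\varphi*K$ is bounded, and Taylor's formula gives $|K-\varphi*K|\le C|x|^{-d-n}$ for large $|x|$. So $|K-\varphi*K|\le\chi|K|+C\omega$. For $u=Tf$ we have
$$u=(K-\varphi*K)*f+\varphi*u.\tag{13}$$
The kernel $k(x)=A_g^{-1/q}\chi(x)|K(-x)|$ is normalized. For a test measure $\lambda$, (7), (8) and (11) give
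$$\begin{aligned}A_g^{-1/q}\int|u|\,d\lambda&\le\|f\|_p\|k*\lambda+C\omega*\lambda\|_q+C\|u\|_p\|\omega*\lambda\|_q\\&\le\big(\|f\|_p^p+\|u\|_p^p\big)^{1/p}\big(\mathcal W_1(\lambda)+C[\lambda]^q\big)^{1/q}.\end{aligned}$$
By (6), the last factor is at most $\mathcal W_R(\lambda)^{1/q}$ for a fixed large $R$. Lemma 7 now proves the inequality in Theorem 5.

Identity (13) also holds with $K=K_P$ and $f=Pu$, for $u\in C_c^\infty$. Both of its kernels are integrable, so it extends by density to $W^{\alpha,p}$. The same computation gives
$$\gamma^{1/q}\int|u|\,d\lambda\le\|u\|_P\,\mathcal W_R(\lambda)^{1/q},\tag{14}$$
and Lemma 7 proves Theorem 2(a). ///

## 5. Proof of Theorem 2(b)

Put $\mathsf P=\gamma^{-1/q}P$ and $K=\gamma^{1/q}K_P$. The kernel $k(x)=\chi(x)K(-x)$ is normalized. Given $\mu$ with $\mathcal W_1(\mu)<\infty$, let
$$G=k*\mu,\qquad f=J(G),\qquad U_0=(\chi K)*f=V\mu,\qquad e=\mathsf PU_0-f .$$
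Then $|f|^{p-2}f=G$, and $\|f\|_p^p\le\mathcal W_1(\mu)+C[\mu]^q$ by (11).

*Step 1.* We claim that
$$\|U_0\|_p+\|e\|_p\le C[\mu]^{q-1},\qquad\|\mathsf PU_0\|_p^p\le\mathcal W_1(\mu)+C[\mu]^q.\tag{15}$$
The bound on $\|U_0\|_p$ follows from Young's inequality on cubes and (7), with $s$ close to $p$.

Suppose $P$ is scalar. Then $\mathsf P(\chi K)=\delta_0-h$, where $h=\mathsf P((1-\chi)K)$ is bounded. For $|x|\ge2$ we have $h=-\mathsf P(\chi K)=O(|x|^{-n-\alpha})$. So $|h|\le C\omega$, and $e=-h*f$ satisfies $\|e\|_{\infty,p}\le C[\mu]^{q-1}$. Now (7) and (8) give (15).

Suppose $P=\nabla(-\Delta)^{(\alpha-1)/2}$. Let $\Pi$ be the projection onto gradients, with symbol $\xi\otimes\xi/|\xi|^2$. It fixes every radial vector field in $L^s$, $1<s<\infty$, and in particular it fixes $k$ and $f_x$. The matrix distribution $H=\mathsf P(\chi K)$ is even, symmetric and supported in $B_1$. For compactly supported $F\in L^s$,
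$$H*F=\Pi F-h*F,$$
where $h=\mathsf P((1-\chi)K)$ is bounded. Working cube by cube, we see that $H$ acts boundedly on $L^s$.

We have $e=H*f-f$ and, with $t=\min(p,2)$,
$$|f+e|^p\le|f|^p+p\,G\cdot e+C\big(|f|^{p-t}|e|^t+|e|^p\big).$$
The kernel $H*k-k=-h*k$ is bounded and compactly supported. So by (7)
$$\Big|\int G\cdot e\Big|=\Big|\int\big((H*k-k)*\mu\big)\cdot f\Big|\le C[\mu]^q .$$
To obtain (15), it remains to show that for $1<t\le p$
$$\int_Q|f|^{p-t}|e|^t\le C\mu(Q^*)^q,\tag{16}$$
where $Q^*$ is the $3$-neighbourhood of the unit cube $Q$.

On $Q$, the functions $f$ and $e$ depend only on the restriction of $\mu$ to $Q^*$. We may therefore assume that $\mu$ is a probability measure on $Q^*$. Then $|e|\le|f-\Pi f|+C$ and $\int_Q|f|^{p-t}\le C$.

Let $\Omega=(I_\alpha\mu)^{q-1}$. Directly from the definitions, $|f|+|f_x|\le C\Omega$. Since $d\max(1,q-1)<n$, Minkowski's and Jensen's inequalities show that $\Omega$ is an $A_1$ weight, with constant independent of $\mu$. Hence the weights $w_x(y)=|y-x|^{-d}\Omega(y)^{1-t}$ are uniformly in $A_t$, and the singular integral $\Pi$ is uniformly bounded on $L^t(w_x)$ [CF]. Using $\Omega^{p-t}=\int w_x\,d\mu(x)$, we get
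$$\begin{aligned}\int|f|^{p-t}|f-\Pi f|^t&\le C\iint w_x|(I-\Pi)(f-f_x)|^t\,dy\,d\mu(x)\\&\le C\iint w_x|f-f_x|^t\,dy\,d\mu(x)\\&\le C\iint|y-x|^{-d}|f-f_x|\,dy\,d\mu(x)\le C .\end{aligned}$$
The last step uses (9) where $|y-x|<1/2$, and $\|f\|_1+\|f_x\|_1\le C$ elsewhere. This proves (16), and hence (15).

*Step 2.* Given a nonnegative sequence $b=(b_Q)\in\ell^p$ and $\varepsilon>0$, we construct $U_1\in W^{\alpha,p}$ with
$$U_1\ge b_Q\ \text{ on }Q,\qquad\|\mathsf PU_1\|_{\infty,p}\le\varepsilon\|b\|_{\ell^p},\qquad\|U_1\|_p\le C_\varepsilon\|b\|_{\ell^p}.$$
Let $x_Q$ be the centre of $Q$. For large $S$ put $k_S=\chi(x/S)|x|^{-d}$ and
$$F(y)=\frac{C_0}{\log S}\sup_Qb_Q|y-x_Q|^{-\alpha}\mathbf 1_{\{2n<|y-x_Q|<S/4\}} .$$
For a suitable $C_0=C_0(\alpha,n)$, we have $k_S*F\ge b_Q$ on $B(x_Q,2n)$. Also $\|F\|_p^p\le C(\log S)^{1-p}\|b\|_{\ell^p}^p$.

By the scalar case of Step 1 and dilation, $(-\Delta)^{\alpha/2}k_S$ is a finite measure whose total variation does not depend on $S$. Mikhlin's theorem then gives $\|\mathsf P(k_S*F)\|_p\le C\|F\|_p$. Take $U_1=\zeta*k_S*F$, where $\zeta\ge0$ is a fixed mollifier supported in $B_1$, and choose $S$ large.

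*Step 3.* By (7) and (15), $\||\mathsf PU_0|^{p-1}\|_{1,q}\le C[\mu]$. So, by (8), there is a fixed $C_1$ such that
$$\|\mathsf P(U_0+U_1)\|_p^p\le\mathcal W_1(\mu)+C_1[\mu]^q\qquad\text{whenever }\ \|\mathsf PU_1\|_{\infty,p}\le[\mu]^{q-1}.$$
Fix $a\ge2$ with $c\log a\ge C_1+1$, where $c$ is the constant in (6). Let $\mathcal W_a(\mu)\le1$. By (10),
$$W_a\mu\le U_0+C_a\mu(B(\cdot,a))^{q-1}.$$
The supremum $b_Q$ of the last term on $Q$ satisfies $\|b\|_{\ell^p}\le C_a'[\mu]^{q-1}$. Apply Step 2 with $\varepsilon=1/C_a'$. Then $U=U_0+U_1$ satisfies
$$U\ge W_a\mu\ \text{ a.e.},\qquad\|\mathsf PU\|_p^p\le1-[\mu]^q,\qquad\|U\|_p^p\le C_2[\mu]^q .$$
Choose $\Lambda\ge a$ with $\Lambda^n\ge C_2$. Then $u=\gamma^{-1/q}U(\Lambda\,\cdot)$ belongs to $\mathcal B$. This proves (b) with $\rho_0=a/\Lambda$. ///

## 6. Proof of Theorem 2(c) and Corollary 3

We now pass from Wolff potentials to trees, again without losing a constant factor.

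Let $r_j=4^{-j}\rho$ and $\ell=n\log4$. A *forest of size $\rho$* consists of sets $Z_j\subset\mathbb R^n$, $j\ge0$, regarded as disjoint sets of vertices, with two properties. Distinct points of $Z_j$ are at least $2r_j$ apart, and each point of $Z_{j+1}$ is assigned a parent in $Z_j$ at distance less than $2r_j$. The number of children of a vertex is then bounded in terms of $n$. The forest has *stems of length $M$* if a chain of $M$ extra vertices, with no position in $\mathbb R^n$, is placed above each point of $Z_0$.

A *weight* is a function $\phi\ge0$ on the vertices. Its *energy* is $\ell\sum\phi^p$. Its *potential* is $v(z)=\ell\sum\phi(z')$, summed over $z$ and its ancestors. We put
$$\hat v(x)=\sup\{v(z):\ j\ge0,\ z\in Z_j,\ |x-z|<3r_j\},$$
with $\sup\emptyset=0$. This function is lower semicontinuous.

**Lemma 8.** *(i) On a forest of size $\rho\le R/24$ without stems, every weight of energy at most $1$ satisfies $\hat v\le W$ everywhere, for some $W\in\mathcal M_R$.*

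*(ii) There is $M=M(\alpha,n)$ with the following property. For every $W\in\mathcal M_R$ there are a forest of size $R/16$ with stems of length $M$, and a weight of energy at most $1$, such that for each $x$*
$$W(x)\le\liminf_{j\to\infty}v(z_j)\qquad\text{for some }z_j\in Z_j\text{ with }|x-z_j|<2r_j .$$

**Proof.** (i) Choose measurably, where one exists, a vertex $z(x)$ that is admissible in the definition of $\hat v(x)$. Its ancestors are admissible too. Let $E_z$ be the set of $x$ for which $z$ is $z(x)$ or one of its ancestors. For $z\in Z_j$ these sets are disjoint, and $E_z\subset B(z,3r_j)$. So for a test measure $\lambda$
$$\int v(z(x))\,d\lambda=\ell\sum_z\phi(z)\lambda(E_z)\le\Big(\ell\sum_j\mathcal E_\lambda(6r_j)\Big)^{1/q}\le\mathcal W_R(\lambda)^{1/q}.$$
Maximizing over larger and larger finite sets of vertices gives the same bound for $\int\hat v\,d\lambda$. Now apply Lemma 7 and lower semicontinuity.

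(ii) By dilation take $R=1$, and let $W=W_1\mu$. We use a greedy selection, as in Talagrand's partition schemes [T]. The function $m_j(x)=\mu(\overline{B(x,11r_j/12)})$ is upper semicontinuous and tends to $0$ at infinity. As long as the maximum is positive, successively choose a maximum point of $m_j$ among the points at distance at least $2r_j$ from those already chosen. Then enlarge the resulting set to a maximal $2r_j$-separated set $Z_j$.

For every $x$ there is now $\pi_j(x)\in Z_j$ with
$$|x-\pi_j(x)|<2r_j,\qquad m_j(\pi_j(x))\ge m_j(x).$$
Let $\pi_j(z)$ be the parent of $z\in Z_{j+1}$, and put $\phi=m_j^{q-1}$ on $Z_j$. The balls defining $m_j(z)$, $z\in Z_j$, are disjoint and have diameter less than $2r_j$. So the energy of $\phi$ is at most
$$\ell\sum_j\mathcal E_\mu(2r_j)\le\mathcal W_{1/2}(\mu)\le1-c[\mu]^q .$$
On the stem above $z\in Z_0$ put the constant weight $3M^{-1}\mu(B(z,2))^{q-1}$. The stems have total energy at most $CM^{1-p}[\mu]^q$, which is at most $c[\mu]^q$ for large $M$.

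Given $x$, let $z_j=\pi_j(x)$, and let $y_i\in Z_i$, $i\le j$, be the chain ending at $y_j=z_j$. Summing distances gives $|x-y_{i+1}|<2r_i/3$. Therefore
$$m_i(y_i)\ge m_i(y_{i+1})\ge\mu(B(x,r_{i+1})).$$
Also $B(x,1)\subset B(y_0,2)$. Hence
$$v(z_j)\ge3\ell\,\mu(B(x,1))^{q-1}+\ell\sum_{i=1}^{j}\mu(B(x,r_i))^{q-1}.$$
Since $r_1=4^{-3}$, the limit of the right side is at least $W_1\mu(x)$. ///

The next lemma removes the top of a tree at no cost in energy. In it, the depth $|z|$ is the number of vertices in the chain from the root to $z$, and we drop the factor $\ell$.

**Lemma 9.** *Given integers $b,M\ge1$, there is $N=N(b,M,p)$ with the following property. Let $\phi$ be a weight of finite energy $E$ on a rooted tree in which each vertex has at most $b$ children. Then there are weights $\phi_1,\dots,\phi_N$ of energy at most $E$, vanishing at depths $\le M$, such that $v\le\max_iv_i$ at all sufficiently deep vertices.*

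**Proof.** Fix $\beta\in(1/q,1)$. We choose large integers $m$, $D_0$, $D_1$, in this order, depending only on $b,M,p$. Discard the vertices of depth less than $D_0$ that have no descendant at depth $D_0$. We may assume that $v$ is not identically zero.

By Hölder's inequality, $v(z)\le E^{1/p}|z|^{1/q}$. So $v(z)/|z|^\beta$ attains its maximum over $|z|\ge D_0$ at some vertex $z_D$, of depth $D$. Let $z_i$ be its ancestor of depth $i$, and let $\theta=v(z_D)/D$. Concavity gives
$$v(z)\le\theta D+\beta\theta(|z|-D),\qquad|z|\ge D_0.\tag{17}$$
Consequently, for $D_0\le i<D$, the vertices $z_{i+1},\dots,z_D$ carry energy at least $(D-i)(\beta\theta)^p$.

For $|z|>M$, define $\phi^z$ as follows. It equals $v(z)/(|z|-M)$ at the vertices of depth greater than $M$ on the chain to $z$, it equals $\phi$ strictly below $z$, and it is $0$ elsewhere. Its potential equals $v$ at $z$ and below.

*First family.* We show that $\phi^z$ has energy at most $E$ whenever $|z|=D+m$. Write $(v(z)-v(z_D))_+=t\theta m$, so that $0\le t\le\beta$ by (17). The chain to $z_D$ carries energy at least $D\theta^p$. The last $m$ vertices of the chain to $z$ carry at least $m(t\theta)^p$, because $v\le v(z_D)$ at depth $D$. So it suffices that
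$$(D+tm)^p(D+m-M)^{1-p}\le D+mt^p .$$
The left side is $D+ptm-(p-1)(m-M)+O_m(1/D)$, and $t^p-pt+p-1$ is bounded below by a positive constant on $[0,\beta]$. The inequality therefore holds if $m$, and then $D_0$, is large.

If $D\le D_1$, use all these weights; there are at most $b^{D_1+m}$ of them, and we are done. Otherwise use those for which $z$ lies below $z_{D-m}$. There are at most $b^{2m}$ of them, and they handle all deep vertices below $z_{D-m}$. Two more weights handle the rest. Put $h=\lceil D/2\rceil$.

*Second weight.* The energy of $\phi^{z_h}$ exceeds $E$ by at most
$$v(z_h)^p\big((h-M)^{1-p}-h^{1-p}\big)\le4^p(p-1)M\theta^p .$$
Setting this weight to zero at $z_{D-m+1},\dots,z_D$ saves at least $m(\beta\theta)^p$, which is more than the excess if $m$ is large. The resulting weight handles the vertices below $z_h$ that are not below $z_{D-m}$.

*Third weight.* Take the value $0$ at depths $\le M$, the value $v(z)$ at depth $M+1$, and $\phi$ at greater depths. By the choice of $z_D$, the energy exceeds $E$ by at most $b^MD_0^p\theta^pD^{p(1-\beta)}$. Setting the weight to zero at $z_{h+1},\dots,z_D$ saves at least $(D-h)(\beta\theta)^p$. Since $p(1-\beta)<1$, this is more than the excess if $D_1$ is large. The resulting weight handles all deep vertices not below $z_h$. ///

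**Proof of Theorem 2(c).** Apply Lemma 8(ii) to $W\in\mathcal M_\rho$, and choose $j_0$ with $24r_{j_0}\le\rho'$. Apply Lemma 9 to each tree of the forest, with $M+j_0$ in place of $M$. We obtain $N$ weights of energy at most $1$ on the forest $(Z_j)_{j\ge j_0}$, which has size $r_{j_0}$ and no stems. For a given $x$, the vertices $z_j$ of Lemma 8(ii) lie in finitely many trees. Hence $W(x)\le\max_i\hat v_i(x)$, and Lemma 8(i) finishes the proof. ///

**Proof of Corollary 3.** Wolff potentials are lower semicontinuous, so in Theorem 2(b) we have $W\le\gamma^{1/q}|u|$ everywhere. Also $F(x,\max_it_i)\le\sum_iF(x,t_i)$. The upper bound now follows from (a) and (c), and the lower bound from (c) and (b). ///

## 7. Proof of Theorem 4

Put $\rho_1=\rho_0/24$. Let $y$ be the potential of a weight of energy $E$ on a forest of size at most $\rho_1$ without stems. Lemma 8(i) and Theorem 2(b) show that, for an open set $O$,
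$$\hat y\ge a>0\ \text{ on }O\quad\Longrightarrow\quad\operatorname{cap}O\le\gamma^{p-1}a^{-p}E.\tag{18}$$

We shall use Moser's lemma: every profile satisfies $\int_0^\infty e^{w(s)^q-s}ds\le C_p$ ([Mo]; see [A, Lemma 1] for all $p>1$). Applied to the profile $\sigma^{1/q}w(s/\sigma)$, it gives
$$\int_0^\infty e^{\sigma(w(s)^q-s)}ds\le C_p/\sigma.\tag{19}$$

**Proposition 10.** *Let $R\ge1$ and $W\in\mathcal M_R$, and write $L(\tau)=L(\{W^q>\tau\})$. There are a profile $w$ and a number $H\le n\log R+C$ such that*
$$L(\{W>w(s)\})\ge s-H,\qquad s>0.\tag{20}$$
*Moreover, for $\sigma>0$,*
$$\int_0^\infty e^{\sigma(\tau-L(\tau))}d\tau\le\frac{C_pe^{\sigma H}}\sigma,\qquad\int_0^\infty\Big(\frac\tau{L(\tau)}\Big)^{p-1}\frac{d\tau}\tau\le C_R.\tag{21}$$

The second estimate in (21) is a form of the classical capacitary strong type inequality (see [AH, Chapter 7]).

**Proof.** Take the forest of Lemma 8(ii). Let $j_0$ be the least index with $r_{j_0}\le\rho_1$, and put $H=\ell(M+j_0)$. Define
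$$I_z=\big(v(z)-\ell\phi(z),\,v(z)\big],\qquad D(t)=\sum_z\phi(z)^{p-1}\mathbf 1_{I_z}(t),\qquad S(t)=\int_0^tD^{1-q}.$$
Then $\int_0^\infty D\le1$. On $I_z$ we have $D^{1-q}\le1/\phi(z)$, so $S$ increases by at most $\ell$ there. Thus on $[0,\sup v)$ the function $S$ is finite and locally absolutely continuous, with $S'>0$ a.e.

Let $w$ be its inverse, extended by the constant $\sup v$ if $S$ is bounded. Changing variables gives $\int(w')^p=\int D^qD^{1-q}\le1$. So $w$ is a profile.

Let $s>H$ and $t=w(s)$. If $t=\sup v$, the set $\{W>t\}$ is empty. Otherwise $S(t)=s$, and we put
$$y(z)=\big(S(\min\{v(z),t\})-H\big)_+ .$$
This function vanishes above level $j_0$. It is the potential of the weight
$$\phi'(z)=\ell^{-1}\int_{I_z\cap A}D^{1-q},\qquad A=(w(H),t).$$
Hölder's inequality gives $\ell\phi'(z)^p\le\phi(z)^{p-1}\int_{I_z\cap A}D^{-q}$. So the energy of $\phi'$ is at most $\int_AD^{1-q}=s-H$. On the open set $\{W>t\}$ we have $\hat y\ge s-H$. Now (18) gives (20).

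By (20), $s>L(\tau)+H$ implies $w(s)^q>\tau$. Therefore
$$e^{-\sigma(L(\tau)+H)}\le\int_{\{w(s)^q>\tau\}}\sigma e^{-\sigma s}ds .$$
Multiply by $e^{\sigma\tau}$, integrate in $\tau$ and use (19). This proves the first estimate in (21).

For the second, consider $y=(\min\{v,2t\}-t)_+$, whose energy is at most $\int_t^{2t}D$. Replace the weight at each $z\in Z_{j_0}$ by $y(z)/\ell$, and discard the vertices above that level. This multiplies the energy by at most $C_R$. By (18),
$$\operatorname{cap}\{W>2t\}\le C_Rt^{-p}\int_t^{2t}D .$$
Integrating against $t^{p-1}dt$ gives the result. ///

We record three consequences for fixed $R$. Since $L$ is nondecreasing, the part of the last integral in (21) over $[\tau/2,\tau]$ is at least $c(\tau/L(\tau))^{p-1}$. Also $w(\tau)^q\le\tau$. Hence
$$L(\tau)\ge c\tau,\qquad L(\tau)\ge\tau-H,\qquad\{\tau:L(\tau)<2\tau\}\text{ meets at most }C\text{ intervals }[2^j,2^{j+1}].\tag{22}$$
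By Theorem 2(a), both (21) and (22) hold for $L_u$ when $u\in\mathcal B$. This proves Theorem 4(b). The first half of (a) follows from (20), using the profile $\gamma^{-1/q}w(\gamma s)$.

For the converse in (a), take the forest of size $\rho_1$ with $Z_j=\{x\}$ and potential $w((j+1)\ell)$ at level $j$. Its energy is at most $1$. Lemma 8(i) and Theorem 2(b) give $u\in\mathcal B$ with
$$\gamma^{1/q}u(y)\ge w\Big(n\log^+\frac{\rho_1}{|y-x|}\Big)\quad\text{a.e.}\tag{23}$$
Moreover
$$n\log\frac{\rho_1}r\le L(B(x,r))\le n\log\frac1r+C,\qquad 0<r<\rho_1.\tag{24}$$
The lower bound follows from (23) with $w(s)=s_0^{-1/p}\min(s,s_0)$ and $s_0=n\log(\rho_1/r)$. The upper bound follows from (14), with $\lambda$ the uniform probability measure on the ball. By (23) and (24), $L(\{\gamma^{1/q}|u|\ge w(s)\})\le s+C$. Rescaling the profile as before completes the proof of (a).

For (c), let $\Lambda\ge1$. The function $(1+1/\Lambda)^{-1/p}u(\Lambda^{1/n}\,\cdot)$ belongs to $\mathcal B$. Hence
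$$\gamma|u|^q\le(1+1/\Lambda)^{q-1}W^q\qquad\text{for some }W\in\mathcal M_{R\Lambda^{1/n}} .$$
For $\tau\le2\Lambda$ we have $\tau(1+1/\Lambda)^{1-q}\ge\tau-2(q-1)$. So (21), with $H\le\log\Lambda+C$, gives
$$\int_\Lambda^{2\Lambda}e^{\sigma(\tau-L_u(\tau))}d\tau\le C_\sigma\Lambda^\sigma .$$
Each dyadic interval therefore contributes at most $C_\sigma$ to (5).

Since $u/2\in\mathcal B$, the second estimate in (21) holds for $L_u$, and so do the first and last assertions of (22). Thus on all but $C$ dyadic intervals the integrand of (5) is at most $e^{-\sigma\tau}$. ///

## 8. Inequalities for general Borel measures

Let $\Psi(\tau)=\Psi(1)\exp\int_1^\tau\iota(s)\,ds/s$, with $\Psi(1)>0$. Assume that for some constant $D$
$$p-1\le\iota(\tau)\le D(1+\tau),\qquad\iota(s)\le D\,\iota(\tau)\quad\text{for }\tfrac12\le s/\tau\le2.\tag{25}$$
We set $\Psi(0)=0$, $\Psi(\infty)=\infty$ and $0\cdot\infty=0$.

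**Theorem 11.** *For every positive Borel measure $\nu$,*
$$\sup_{u\in\mathcal B}\int\Psi(\gamma|u|^q)\,d\nu\ \asymp\ \sup_{E\ \mathrm{Borel}}\nu(E)\Psi(L(E)).\tag{26}$$
*If also $\iota\ge p-1+\varepsilon$ on $[1,\infty)$ for some $\varepsilon>0$, then both sides are comparable to*
$$\sup_{x\in\mathbb R^n,\ 0<r\le1}\nu(B(x,r))\,\Psi\Big(1+n\log\frac1r\Big).\tag{27}$$
*The constants depend only on $\alpha,n,P,D,\varepsilon$.*

For powers of $|u|$, where multiplicative constants are harmless, these are the criteria of Maz'ya and of Maz'ya and Preobrazhenskii (see [M1]). The function $\Psi(\tau)=\exp_*(\sigma\tau)$ satisfies all the hypotheses, because its $\iota$ is strictly increasing, at least $p-1$, and comparable to $1+\tau$. Hence
$$\sup_{u\in\mathcal B}\int\exp_*(\sigma\gamma|u|^q)\,d\nu\ \asymp\ \sup_{x,\ r\le1}r^{-\sigma n}\nu(B(x,r)).\tag{28}$$
In particular, the condition on $\nu$ at infinity in [FM2, Theorem 18(b)] is not needed.

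**Proof.** The lower bound in (26) follows by testing with $u/\|u\|_P$, where $u\ge1$ near $E$.

For the upper bound, normalize the right side of (26) to be $1$, and write $L=L_u(\tau)$. Then
$$\int\Psi(\gamma|u|^q)\,d\nu\le\int_0^\infty\frac{\Psi(\tau)}{\Psi(L)}\,\iota(\tau)\frac{d\tau}\tau .$$
Where $L\ge2\tau$, (25) gives $\Psi(\tau)/\Psi(L)\le2^{-\iota(\tau)/D}(2\tau/L)^{p-1}$. This part of the integral is bounded, by the second estimate in (21).

The set where $L<2\tau$ meets at most $C$ dyadic intervals $[\Lambda,2\Lambda]$. Fix one. By (25) there is $\sigma\asymp\iota(\Lambda)/\Lambda$ such that $\sigma\le\iota(s)/s\le C\sigma$ on $[\Lambda,4\Lambda]$. Where $L<\tau$, (22) and (25) give $\Psi(\tau)\le C\Psi(L)$. So on this part the integrand is at most
$$C\sigma\min\{1,e^{\sigma(\tau-L)}\}.$$
If $\Lambda\le1$, then $\sigma\Lambda\le C$ and the integral is bounded. If $\Lambda>1$, then $\sigma\le C$ and (4) applies. This proves (26).

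By (24), a ball of radius $r\le1$ can be covered by $C$ balls on which $L\ge1+n\log(1/r)$. So (27) is at most a constant times the right side of (26).

Conversely, let (27) equal $1$. Given $E$, take $s_0$ with $1/\Psi(s_0)<\nu(E)$. Restrict $\nu$ to a compact subset of $E$ of measure at least $1/\Psi(s_0)$, normalize it, and mollify it at an arbitrarily small scale. Using the resulting probability measures in (14), we get
$$L(E)\le\int_1^\infty\min\Big\{1,\frac{\Psi(s_0)}{\Psi(s)}\Big\}^{q-1}ds+C\min\Big\{1,\frac{\Psi(s_0)}{\Psi(1)}\Big\}^{q-1}.$$
If $s_0<1$, this is at most $C(\Psi(s_0)/\Psi(1))^{q-1}\le Cs_0$.

If $s_0\ge1$, put $a=(q-1)\iota(s_0)/D$. The integrand is at most $(s_0/s)^a$ on $[s_0,2s_0]$, and at most $2^{-a}(2s_0/s)^{1+\varepsilon(q-1)}$ beyond. So $L(E)\le s_0+C+Cs_0/a$.

In both cases, the upper bound on $\iota$ gives $L(E)\le s_0(1+C/\iota(s_0))$. By (25), this implies $\Psi(L(E))\le C\Psi(s_0)$. Now let $1/\Psi(s_0)$ increase to $\nu(E)$. ///

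**Remark.** The ball criterion (27) loses its uniform constant if the last condition in (25) is dropped. So it cannot replace Corollary 3 in general.

To see this, let $T$ be large and $\Psi(\tau)=\tau^p/(2+(T-\tau)_+)$. Then $p\le\iota\le p+\tau/2$. Let $\nu$ be the radial measure on $B_1$ with $\nu(B_r)=1/\Psi(s)$, where $s=1+n\log(1/r)$. Its density is at most $Ce^s/\Psi(s)$, which is increasing in $s$ up to a constant factor. Hence (27) is bounded independently of $T$. Now take $u$ as in (23), with $x=0$ and $w(s)=T^{-1/p}\min(s,T)$. For $T/2\le s\le T$ we have $\Psi(\gamma|u|^q)\ge c\Psi(s)$, so
$$\int\Psi(\gamma|u|^q)\,d\nu\ge c\int_{T/2}^Td\log\Psi\ge c\log T .$$

**Corollary 12.** *Let $0<\sigma\le1$, and suppose $\nu(B(x,r))\le Ar^{\sigma n}$ for all $x$ and $r$. Then every $u\in W^{\alpha,p}(\mathbb R^n)$ with $\|Pu\|_p\le1$ satisfies*
$$\int_{\mathbb R^n}\frac{\exp_*(\sigma\gamma|u|^q)}{1+|u|^{\sigma q}}\,d\nu\le C(\alpha,n,P,\sigma)\,A\,\|u\|_p^{\sigma p}.$$

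For Lebesgue measure this is [Q, Theorem 2].

**Proof.** By dilation and homogeneity, assume $A=\|u\|_p=1$. Then $u/2\in\mathcal B$, and (28) bounds the integral over $\{\gamma|u|^q\le1\}$.

For $\tau\ge1$ we have $L_u(\tau)\ge c$. Theorem 11, with $\Psi(\tau)=\exp_*(\sigma\tau)$, therefore gives $\nu(\{\gamma|u|^q>\tau\})\le Ce^{-\sigma L_u(\tau)}$. So the remaining integral is at most
$$C+C\int_1^\infty\tau^{-\sigma}e^{\sigma(\tau-L_u(\tau))}d\tau ,$$
and (5) applies. ///

## 9. Proof of the sharpness statements

Theorem 2(b), Theorem 2(c) and (28) give
$$\int_{\mathbb R^n}\exp_*(W^q)\,dx\le C_R,\qquad W\in\mathcal M_R,$$
for every $R$. In particular Theorem 1 implies (2), which has not been used above.

If Theorem 1, Theorem 5 or Theorem 2(a) held with a larger constant, the corresponding exponential inequality would hold with that constant. This is impossible by the examples in [FM2, Sections 6 and 8].

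Finally, suppose Theorem 2(b) held with $\gamma/\theta$ in place of $\gamma$, for some $\theta>1$. By (a) and (c), every $u\in\mathcal B$ would satisfy $\theta|u|^q\le\max_{i\le N}|u_i|^q$ a.e., for some $u_i\in\mathcal B$. The exponential inequality would then hold with constant $\theta\gamma$, which is again impossible. ///
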